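\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{Theoremstar}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\title[Monomial permutations and residue classes]{Monomial permutations and residue classes: the fourth power threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cochrane, Mossinghoff, Pinner and Richardson showed that a permutation $Ax^k$ of the least residues modulo a prime $p$, with $k\ne 1,\frac{p+1}{2}$, sends every residue class modulo $n$ to a set meeting all classes as soon as $p$ exceeds a threshold $C(n)$. They conjectured that $C(n)\le 6n^3$. We disprove this by showing that $C(n)\gg n^4/(\log n)^{16}$, with counterexamples at almost every prime $p\equiv 1 \bmod 8$. The exponent $4$ is optimal among the permutations for which $x^{k-1}$ takes at most $p^{\tau}$ values, where $\tau>0$ is an absolute constant. We also prove the companion conjecture for linear maps, whose threshold turns out to be asymptotic to $n^3/4$.
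\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Let $p$ be an odd prime and identify $\F_p^*$ with $\{1,\ldots,p-1\}$. A \emph{monomial permutation} of this set is a map $f(x)=Ax^k$ with $A\in\F_p^*$, $1\le k<p-1$ and $\gcd(k,p-1)=1$. Given an integer $2\le n<p$, we divide $\F_p^*$ into the classes
$$I_j=\{1\le x\le p-1 : x\equiv j \bmod n\},\qquad j\in\Z/n\Z,$$
and we say that $f$ \emph{mixes modulo $n$} if $f(I_i)\cap I_j\neq\emptyset$ for all $i$ and $j$. The permutations that do not mix are called maps of Type (iv) in \cite{ACM,CMPR}.

The case $n=2$ comes from the theory of shift registers with carry. Goresky and Klapper \cite{GK} conjectured, in the language of decimations of $\ell$-sequences, that for $p>13$ every monomial permutation other than $\pm x$ mixes modulo $2$. This was established for large $p$ by Bourgain, Cochrane, Paulhus and Pinner \cite{BCPP1}, and for all $p>13$ by Cochrane and Konyagin \cite{CK}.

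For general $n$, the behavior of $f$ depends on the number of values taken by $f(x)/x$,
$$L=\frac{p-1}{\gcd(k-1,p-1)},$$
which we call the \emph{index} of $f$. The permutations of index $1$ and $2$ are $Ax$ and $Ax^{(p+1)/2}$. They fail to mix, however large $p$ is, if $A$ is congruent to a fraction whose numerator and denominator are small compared to $n$. Cochrane, Mossinghoff, Pinner and Richardson proved that nothing of the kind happens for $L\ge 3$. If $C(n)$ denotes the largest prime for which some monomial permutation of index at least $3$ does not mix modulo $n$, then
\begin{equation}\label{known}
C(n)\le 4\cdot 10^{29}\,n^{184/3}
\end{equation}
by \cite[Theorem~1.4]{CMPR}. After a search through the primes $p<20000$, they stated a conjecture \cite[Conjecture~2.1]{CMPR} which gives the values of $C(3),\ldots,C(12)$ and proposes, on the strength of these data, the general bound
\begin{equation}\label{cubic}
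C(n)\le 6n^3 .
\end{equation}

We show that \eqref{cubic} is false, and remains false with any constant in place of $6$ and any exponent smaller than $4$ in place of $3$.

\begin{Theoremstar}
For all but $O(P/\log^2P)$ primes $p\le P$ with $p\equiv1\bmod 8$, there is a permutation $Ax^{(p+3)/4}$, of index $4$, which does not mix modulo any $n$ in the range $p^{1/4}(\log p)^4\le n<p$. Consequently, for all large $n$,
$$C(n)\gg \frac{n^4}{(\log n)^{16}}.$$
\end{Theoremstar}

In fact \eqref{cubic} already fails for $n=13$, the first modulus outside the tables of \cite{CMPR}: we will see that $C(13)\ge 14401$, whereas $6\cdot 13^3=13182$.

The proof is given in Sections~\ref{slopes} and~\ref{four}. The graph of a permutation of index $L$ lies on $L$ closed geodesics of a torus, and it cannot mix if all of them are short. For $L=4$, we obtain four short geodesics from any multiple $a^2+b^2$ of $p$ in which both $a$ and $b$ split into two factors of size about $p^{1/4}$. To find such a multiple, we multiply a Gaussian prime above $p$ by a small Gaussian integer. A second moment computation shows that this almost always succeeds. It involves the divisors of four linear forms in two variables, and four is exactly the number that lattice point counting can handle for divisors of the required size.

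In Section~\ref{upper} we use a finite Fourier transform to show that a permutation of index $L\ge3$ mixes as soon as $p\ge 300L^2n^4$. For bounded $L$, the argument of \cite{CMPR} required $p\gg n^6$. With the help of a character sum estimate of Chang, we then lower the threshold to $(1+o(1))n^4$, uniformly for $3\le L\le p^\tau$. For this family of permutations the order of the threshold is therefore $n^{4+o(1)}$. We do not determine it for permutations of larger index, and our results leave the ten values conjectured for $n\le 12$ undecided.

The last section deals with the indices $1$ and $2$. Here \cite[Conjecture~2.2]{CMPR} predicts mixing for $p>3n^3$ unless $A\equiv r/s$ with $|r|+|s|\le n$. The bounds proved in \cite[Theorems~1.5 and~1.6]{CMPR} are $n^3(n+3)$ in index $1$ and $O(n^6)$ in index $2$. We prove the prediction in index $1$ for every $n$, with the asymptotically optimal threshold $n(n+2)^2/4$. In index $2$ we obtain $O(n^4(\log n)^{4/3})$, which falls short of the predicted bound.

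\section{Slopes and closed geodesics}\label{slopes}

We begin by translating the problem into plane geometry. The decomposition of $f$ into $L$ linear maps is used in \cite{BCPP2,ACM,CMPR}, and the obstruction created by fractions of small height is described for $L\le 2$ in \cite[Examples~1.1--1.3]{CMPR}.

For $0\le i<n$, let $B_i$ be the set of integers $x$ with $ip/n<x<(i+1)p/n$. It has at least $\lfloor p/n\rfloor$ elements. For $x\in B_i$ the least residue of $nx$ is $nx-ip$, so multiplication by $n$ in $\F_p^*$ maps $B_i$ onto $I_{-ip}$. We set
$$g(x)=n^{-1}f(nx)=An^{k-1}x^k,\qquad \Gamma=\Bigl\{\Bigl(\frac xp,\frac{g(x)}p\Bigr):x\in\F_p^*\Bigr\}\subset(\R/\Z)^2 .$$
By a \emph{square} we mean one of the $n^2$ open sets
$$Q_{ij}=\Bigl(\frac in,\frac{i+1}n\Bigr)\times\Bigl(\frac jn,\frac{j+1}n\Bigr),$$
and the \emph{grid} is the complement of their union. The number of non-empty intersections $f(I_i)\cap I_j$ is the number of squares meeting $\Gamma$. In particular, $f$ mixes if and only if $\Gamma$ meets every square.

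The values of $f(x)/x$ will be called the \emph{slopes} of $f$. They form the coset $A\mu_L$ of the group $\mu_L$ of $L$-th roots of unity in $\F_p$, and they are also the slopes of $g$. For each slope $S$, the solutions of $g(x)=Sx$ form a coset of the subgroup of index $L$ in $\F_p^*$.

To any $S\in\F_p^*$ we attach a lattice of determinant $p$ and a \emph{height}:
$$\Lambda_S=\{(s,r)\in\Z^2: r\equiv Ss \bmod p\},\qquad h(S)=\min_{(s,r)\in\Lambda_S\setminus\{0\}}\bigl(|r|+|s|\bigr).$$
Minkowski's theorem gives $h(S)\le\sqrt{2p}<p$. Hence the entries of a vector $(s,r)$ realizing the minimum are non-zero, prime to $p$ and coprime. We fix such a vector and consider the closed geodesic
$$\gamma_S=\{(sz,rz):z\in\R/\Z\}=\{(\alpha,\beta)\in(\R/\Z)^2: r\alpha-s\beta\in\Z\}.$$
The points $(x/p,Sx/p)$, $x\in\F_p$, are exactly the points of $\gamma_S$ whose parameter $z$ is a multiple of $1/p$.

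\begin{Lemma}\label{few}
The set $\Gamma$ meets at most $n\sum_S(h(S)-1)$ squares, where $S$ runs over the slopes of $f$.
\end{Lemma}

\begin{proof}
The point $(sz,rz)$ lies on the grid when $z$ is a multiple of $1/(ns)$ or of $1/(nr)$. There are $n|s|+n|r|-n$ such $z$ in $\R/\Z$. They cut $\gamma_S$ into $n(h(S)-1)$ open arcs, each contained in one square. Finally, $\Gamma$ is contained in the union of the $\gamma_S$.
\end{proof}

Conversely, a geodesic of height greater than $n$ crosses every square, and we can bound from below the time it spends there.

\begin{Lemma}\label{chord}
Suppose that $h=h(S)>n$, and put
$$d=\Bigl\lceil\frac{h-n}2\Bigr\rceil,\qquad \delta=\frac{\min(d,|r|,|s|)}{n|rs|}.$$
Then every square contains an open arc of $\gamma_S$ on which the parameter $z$ varies over an interval of length $\delta$. In particular, for all $i,j$, the set $\{x\in B_i: Sx\in B_j\}$ contains an arithmetic progression of $\F_p$ with at least $p\delta-1$ distinct terms, and it is non-empty if $p\delta>1$.
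\end{Lemma}

\begin{proof}
Reflections in the coordinate axes permute the squares, so we may assume $r,s>0$. Write the points of $Q_{ij}$ as $\bigl(\frac{i+\xi}n,\frac{j+1-\eta}n\bigr)$ with $0<\xi,\eta<1$. Then $\gamma_S\cap Q_{ij}$ is the union of the segments
\begin{equation}\label{segments}
r\xi+s\eta=c,\qquad 0<c<h,\quad c\equiv s(j+1)-ri \bmod n .
\end{equation}
The interval $[d,h-d]$ contains $h-2d+1\ge n$ integers, so one of these segments has $d\le c\le h-d$. Along it, $r\xi$ runs from $\max(0,c-s)$ to $\min(r,c)$, that is, over an interval of length
$$\min(c,h-c,r,s)\ge\min(d,r,s).$$
Since $r\xi-nrsz$ is constant on the segment, the first assertion follows. For the second, take the consecutive integers $t$ such that $z=t/p$ belongs to the arc, and put $x=st$.
\end{proof}

\section{Permutations of index 4}\label{four}

Throughout this section $p\equiv1\bmod 8$ and $k=(p+3)/4$. Since $k-1=(p-1)/4$ is even, $k$ is prime to $p-1$. Thus $f(x)=Ax^k$ is a permutation of index $4$, with slopes $\pm A$ and $\pm\iota A$, where $\iota^2=-1$. All our examples come from the following observation.

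\begin{Lemma}\label{factor}
Let $r,s,r',s'$ be integers prime to $p$ such that $p$ divides $(rs')^2+(r's)^2$. If $A=r/s$, then the slopes of $f$ are $\pm r/s$ and $\pm r'/s'$.
\end{Lemma}

\begin{proof}
We may take $\iota=r's/(rs')$, and then $\iota A=r'/s'$.
\end{proof}

\subsection{Explicit counterexamples}

\begin{Proposition}\label{explicit}
In Lemma~\ref{factor}, suppose that $r,s,r',s'$ are positive and that $r+s$ and $r'+s'$ are odd. Then $f$ does not mix modulo any odd $n$ with $\max(r+s,r'+s')\le n<p$.
\end{Proposition}

\begin{proof}
As $n$ is odd, one of the squares is centered at $(\frac12,\frac12)$. On this square,
$$\Bigl|r\alpha\pm s\beta-\frac{r\pm s}2\Bigr|<\frac{r+s}{2n}\le\frac12 ,$$
so $r\alpha\pm s\beta$ is not an integer. The same holds for $r'\alpha\pm s'\beta$. But at each point of $\Gamma$, one of these four numbers is an integer.
\end{proof}

The prime $14401=(12\cdot10)^2+1$ corresponds to $(r,s,r',s')=(12,1,1,10)$, and we may take $n=13$. In concrete terms, if $0<x<14401$ and $x\equiv5\bmod 13$, then the least residue of $12x^{3601}$ modulo $14401$ is never congruent to $5$ modulo $13$. Hence $C(13)>6\cdot13^3$.

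\begin{Remark}\label{m4}
The largest example in the tables of \cite{CMPR} is of the same kind: it has $n=11$ and $p=6577=(2\cdot2)^2+(9\cdot9)^2$. Likewise, every odd prime $p=m^4+1$ gives an example with $n=m+1$, so that for instance $C(17)\ge 65537$. It is not known whether there are infinitely many primes of this form, and we will use multiples of $p$ instead.
\end{Remark}

\subsection{A divisor problem for Gaussian integers}

Let $X$ be large, and put
$$\cL=\log X,\qquad W=\cL^2,\qquad R=\frac{\sqrt X}{\cL^2},\qquad \Delta=\{(x,y)\in\Z^2:0<y\le x\le X\}.$$
All implied constants in the rest of this section are absolute.

\begin{Proposition}\label{divisors}
For all but $O(X^2/\cL^2)$ points $(x,y)\in\Delta$, there are integers $0<u<t\le W$ such that each of the numbers $tx-uy$ and $ux+ty$ has a prime factor in $(R,2R]$.
\end{Proposition}

These two numbers are the real and imaginary parts of $(x+iy)(t+iu)$. The exceptional set is thinner than the set of Gaussian primes, so no further information on primes will be needed. Removing a prime variable in this way is the usual treatment of bilinear sums; see Green and Sawhney \cite{GS} for such sums with weights on both coordinates.

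Let $\cW$ be the set of coprime pairs $(t,u)$ with $0<u<t\le W$, and let $\cR$ be the set of primes in $(R,2R]$. Then
\begin{equation}\label{sizes}
|\cW|\asymp\cL^4,\qquad |\cR|\asymp\frac{\sqrt X}{\cL^3},\qquad \sigma:=\sum_{r\in\cR}\frac1r\asymp\frac1\cL .
\end{equation}
We write $\nu(a)$ for the number of primes of $\cR$ dividing $a$, so that
\begin{equation}\label{two}
\nu(a)\le2\qquad\text{for } 0<|a|<R^3 .
\end{equation}

Consider the $2|\cW|$ linear forms $tx-uy$ and $ux+ty$, where $(t,u)\in\cW$. On $\Delta$ their values are positive and at most $2WX<R^3$. Their coefficient vectors are primitive and distinct, and have positive first entry. Hence the determinant of any two of them is non-zero, and it is at most $2W^2<R$ in absolute value. This gives the following property, which we will use twice.
\begin{itemize}
\item[$(*)$] If a prime of $\cR$ divides the values of two different forms at a point of $\Z^2$, then it divides both coordinates of that point.
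\end{itemize}

\begin{Lemma}\label{correlation}
Let $m=2$ or $4$, and let $\ell_1,\ldots,\ell_m$ be distinct forms of the above family. Then
$$\sum_{z\in\Delta}\nu(\ell_1(z))\cdots\nu(\ell_m(z))=\frac{X^2\sigma^m}2+O\Bigl(\frac{X^2}{\cL^6}\Bigr).$$
\end{Lemma}

\begin{proof}
We follow the method of Daniel \cite{Da}, in which the error terms of a family of lattice point problems are added up by means of shortest vectors. The sum equals
$$\sum_{\mathbf r\in\cR^m}|\Delta\cap M_{\mathbf r}|,\qquad\text{where } M_{\mathbf r}=\{z\in\Z^2: r_j\mid \ell_j(z)\text{ for } 1\le j\le m\}.$$

Suppose first that two entries of $\mathbf r$ are equal. By $(*)$, every point of $M_{\mathbf r}$ is then divisible by a prime of $\cR$. There are $O(X^2/R)$ such points in $\Delta$, and by \eqref{two} each lies in at most $16$ of the lattices. So these tuples contribute $O(X^2/R)$.

Suppose now that the entries of $\mathbf r$ are distinct. As the forms are primitive, $M_{\mathbf r}$ has determinant $r_1\cdots r_m$. Let $\lambda_{\mathbf r}$ be the Euclidean length of its shortest non-zero vector. We have $1\le\lambda_{\mathbf r}\ll R^2\le X$. In the coordinates given by a reduced basis of $M_{\mathbf r}$, the triangle $0<y\le x\le X$ has perimeter $O(X/\lambda_{\mathbf r})$. Therefore
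$$|\Delta\cap M_{\mathbf r}|=\frac{X^2}{2r_1\cdots r_m}+O\Bigl(\frac X{\lambda_{\mathbf r}}\Bigr).$$
The main terms add up to $\frac12X^2\sigma^m+O(X^2/R)$. Put $Y=|\cR|^2\asymp X/\cL^6$. It remains to prove that
\begin{equation}\label{short}
\sum_{\mathbf r}\frac1{\lambda_{\mathbf r}}\ll Y,
\end{equation}
the sum being over tuples with distinct entries.

For $m=2$ this is clear, since there are at most $Y$ terms. Let $m=4$. There are at most $Y^2$ terms, so those with $\lambda_{\mathbf r}>Y$ contribute at most $Y$. To each of the other tuples we assign a shortest non-zero vector $v\in M_{\mathbf r}$. None of the numbers $\ell_j(v)$ is zero. Indeed, if for instance $\ell_1(v)=0$, then $(*)$ shows that $r_2r_3r_4$ divides $v$, which is impossible because $0<|v|\le Y<R^3$. Since $|\ell_j(v)|\le2WY<R^3$, it follows from \eqref{two} that a given vector $v$ is assigned to at most $16$ tuples. These tuples therefore contribute at most
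$$16\sum_{v\in\Z^2,\ 0<|v|\le Y}\frac1{|v|}\ll Y .$$
This proves \eqref{short} and the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{divisors}]
For $z=(x,y)\in\Delta$, set
$$N(z)=\sum_{(t,u)\in\cW}\nu(tx-uy)\,\nu(ux+ty),\qquad E=|\cW|\sigma^2 .$$
We have to bound the number of $z$ with $N(z)=0$. By \eqref{sizes}, $E\asymp\cL^2$. Lemma~\ref{correlation} with $m=2$ gives
$$\sum_{z\in\Delta}N(z)=\frac{X^2E}2+O\Bigl(\frac{X^2}{\cL^2}\Bigr).$$
Next we expand $N(z)^2$. Each term of $N(z)$ is at most $4$, so the diagonal terms add up to at most $4N(z)$. Each off-diagonal term involves four distinct forms, and Lemma~\ref{correlation} applies with $m=4$. Thus
$$\sum_{z\in\Delta}N(z)^2\le4\sum_{z\in\Delta}N(z)+\frac{X^2E^2}{2}+O\Bigl(\frac{|\cW|^2X^2}{\cL^6}\Bigr)=\frac{X^2E^2}2+O(X^2\cL^2).$$
Together with $|\Delta|=\frac12X^2+O(X)$, these two estimates yield
$$\sum_{z\in\Delta}(N(z)-E)^2\ll X^2\cL^2 .$$
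A point with $N(z)=0$ contributes $E^2\asymp\cL^4$ to this sum, so there are $O(X^2/\cL^2)$ of them.
\end{proof}

\subsection{Counterexamples for almost all primes}

We can now prove the theorem of the introduction, in a more precise form.

\begin{Theorem}\label{main}
For all but $O(P/\log^2P)$ primes $p\le P$ with $p\equiv1\bmod8$, there is $A\in\F_p^*$ such that $f(x)=Ax^{(p+3)/4}$ satisfies
$$\#\{(i,j):f(I_i)\cap I_j\ne\emptyset\}<n\,p^{1/4}(\log p)^4$$
for every $2\le n<p$. In particular, $f$ does not mix modulo $n$ if $n\ge p^{1/4}(\log p)^4$.
\end{Theorem}

\begin{proof}
By a dyadic decomposition, it is enough to treat the primes in $(P/2,P]$ for large $P$. Let $X=\sqrt P$. Each of our primes can be written as $p=x^2+y^2$ with $(x,y)\in\Delta$. We discard the $O(P/\log^2P)$ primes for which $(x,y)$ is exceptional in Proposition~\ref{divisors}. For the others, we obtain factorizations
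$$tx-uy=rs',\qquad ux+ty=r's,\qquad R<r,r'\le 2R .$$
Both products are positive and at most $2WX<p$, and the sum of their squares is $(t^2+u^2)p$. By Lemma~\ref{factor}, the choice $A=r/s$ gives the slopes $\pm r/s$ and $\pm r'/s'$. Their heights are at most
$$2R+\frac{2WX}R\le3\sqrt X\,\cL^4=\frac3{16}P^{1/4}(\log P)^4\le\frac14p^{1/4}(\log p)^4 ,$$
where the last step uses $\frac{3}{16}2^{1/4}<\frac14$ and the fact that $P$ is large. We conclude by Lemma~\ref{few}.
\end{proof}

\begin{Corollary}\label{lower}
For all large $n$, there is a prime $p\gg n^4/(\log n)^{16}$ with a permutation of index $4$ which does not mix modulo $n$.
\end{Corollary}

\begin{proof}
Take $P=n^4/(4\log n)^{16}$. The interval $(P/2,P]$ contains $\gg P/\log P$ primes congruent to $1$ modulo $8$, so Theorem~\ref{main} applies to at least one of them. This prime satisfies $p^{1/4}(\log p)^4\le n<p$.
\end{proof}

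\begin{Remark}
At the conjectured threshold, the failure is not confined to a few pairs of classes. For almost all primes $p\equiv 1\bmod 8$ between $6n^3$ and $12n^3$, Theorem~\ref{main} gives a permutation for which only $O(n^{7/4}(\log n)^4)$ of the $n^2$ intersections are non-empty.
\end{Remark}

\section{Upper bounds in index at least 3}\label{upper}

The purpose of this section is to show that the construction above cannot be improved by more than a power of $\log n$, even if one allows other small indices.

\begin{Theorem}\label{upperthm}
Let $f$ be a monomial permutation of index $L\ge3$.
\begin{enumerate}
\item[(a)] If $p\ge300L^2n^4$, then $f$ mixes modulo $n$.
\item[(b)] There is an absolute constant $\tau>0$ with the following property. If $\epsilon>0$, $n\ge n_0(\epsilon)$, $p\ge(1+\epsilon)n^4$ and $L\le p^\tau$, then $f$ mixes modulo $n$.
\end{enumerate}
\end{Theorem}

By Remark~\ref{m4}, the constant $1$ in (b) is optimal if there are infinitely many primes of the form $m^4+1$. Both parts start from a slope of large height.

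\begin{Lemma}\label{large}
Let $f$ have index $L\ge3$. Then
\begin{enumerate}
\item[(i)] some slope $S$ has $h(S)\ge p^{1/4}$;
\item[(ii)] some slope $S$ has $\max(|r|,|s|)\ge(p/2)^{1/4}$ for all non-zero $(s,r)\in\Lambda_S$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\zeta$ generate $\mu_L$. If one of the two assertions fails, choose for each $j\in\Z/L\Z$ a non-zero vector $(s_j,r_j)\in\Lambda_{A\zeta^j}$ which violates it. Its entries are smaller than $p$ in absolute value, hence both are prime to $p$. The integer
$$r_{j-1}r_{j+1}s_j^2-s_{j-1}s_{j+1}r_j^2$$
is divisible by $p$, and in either case its absolute value is less than $p$. So it vanishes, and the rational numbers $r_j/s_j$ form a periodic geometric progression. The ratio of this progression is $\pm1$. Reducing modulo $p$ gives $\zeta=\pm1$, contrary to $L\ge3$.
\end{proof}

\subsection{An explicit bound}

As in \cite[Section~3]{CMPR}, we detect the equation $g(x)=Sx$ with multiplicative characters. The use of a Fej\'er kernel avoids logarithmic losses.

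\begin{proof}[Proof of Theorem~\ref{upperthm}(a)]
Let $S$ be as in Lemma~\ref{large}(ii), and put $H=(p/2)^{1/4}$ and $m=\lceil\frac12\lfloor p/n\rfloor\rceil$. Since $p\ge2700n^4$, we have
\begin{equation}\label{mH}
2m-1\le\Bigl\lfloor\frac pn\Bigr\rfloor,\qquad \frac p{2m}\le1.01\,n\le\frac H6 .
\end{equation}
Define $\phi:\F_p\to\R$ by $\phi(x)=\max(0,1-|x|/m)$ for $|x|<p/2$. With $e_p(x)=e^{2\pi ix/p}$, its finite Fourier expansion is
$$\phi(x)=\sum_{|a|<p/2}\hat\phi(a)e_p(ax),\qquad \hat\phi(0)=\frac mp,\qquad \hat\phi(a)=\frac{\sin^2(\pi ma/p)}{pm\sin^2(\pi a/p)}\quad(a\ne0).$$
The coefficients are non-negative and their sum is $\phi(0)=1$. The inequality $|\sin(\pi a/p)|\ge2|a|/p$ and \eqref{mH} give
\begin{equation}\label{decay}
\hat\phi(a)\le\frac mp\min\Bigl(1,\frac{H^2}{36a^2}\Bigr).
\end{equation}

Fix $i$ and $j$. By \eqref{mH}, we can choose $x_0,y_0$ so that $\phi(x-x_0)$ is supported in $B_i$ and $\phi(y-y_0)$ is supported in $B_j$. For a character $\chi$ of $\F_p^*$, set
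$$\Sigma(\chi)=\sum_{x\in\F_p^*}\chi(x)\,\phi(x-x_0)\,\phi(Sx-y_0).$$
If $\chi$ is non-trivial, the Fourier expansion and the bound for Gauss sums give
\begin{equation}\label{gauss}
|\Sigma(\chi)|\le\sum_{a,b}\hat\phi(a)\hat\phi(b)\Bigl|\sum_{x\in\F_p^*}\chi(x)e_p((a+Sb)x)\Bigr|\le\sqrt p .
\end{equation}
For the trivial character we may include $x=0$ in the sum, because $0\notin B_i$. We find
$$\Sigma(1)\ge\frac{m^2}p-p\sum_{(a,b)}\hat\phi(a)\hat\phi(b),$$
where the sum is over the pairs with $0<|a|,|b|<p/2$ and $(b,-a)\in\Lambda_S$. Sort these pairs according to the signs of $a$ and $b$ and the two integers $\lfloor|a|/H\rfloor$ and $\lfloor|b|/H\rfloor$. By the choice of $S$, each class contains at most one pair, and it contains none if both integers are zero. Hence \eqref{decay} yields
$$p\sum_{(a,b)}\hat\phi(a)\hat\phi(b)\le\frac{4m^2}p\biggl(\Bigl(1+\sum_{u\ge1}\frac1{36u^2}\Bigr)^2-1\biggr)<0.4\,\frac{m^2}p ,$$
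and so
\begin{equation}\label{mainterm}
\Sigma(1)\ge0.6\,\frac{m^2}p\ge\frac p{7n^2}.
\end{equation}

The solutions of $g(x)=Sx$ form a coset of the subgroup of index $L$. Expanding its indicator function in the characters with $\chi^L=1$, we deduce from \eqref{gauss} and \eqref{mainterm} that
$$L\sum_{g(x)=Sx}\phi(x-x_0)\,\phi(g(x)-y_0)\ge\frac p{7n^2}-(L-1)\sqrt p>0 .$$
Thus $g(B_i)$ meets $B_j$.
\end{proof}

\subsection{The asymptotic bound}

A \emph{proper progression of rank $d$} in $\F_p$ is a set
$$\{a_0+m_1a_1+\cdots+m_da_d:0\le m_l<N_l\}$$
with exactly $N_1\cdots N_d$ elements. Chang \cite{Ch} proved that character sums over proper progressions of fixed rank and size greater than $p^{2/5+\epsilon}$ admit a power saving. We need the following special case.

\begin{Theorem}[\cite{Ch}]\label{chang}
There is $\tau>0$ such that, for every large prime $p$, every non-trivial character $\chi$ of $\F_p^*$ and every proper progression $\cP$ of rank $1$ or $2$ with $|\cP|>p^{9/20}$, one has $\bigl|\sum_{x\in\cP}\chi(x)\bigr|\le p^{-\tau}|\cP|$.
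\end{Theorem}

\begin{Proposition}\label{oneslope}
Let $\theta>0$, and suppose that $p$ is sufficiently large in terms of $\theta$ and that $n\le p^{1/4}$. If $f$ has index $L\le p^\tau$ and a slope $S$ with $h(S)\ge(1+\theta)n$, then $f$ mixes modulo $n$.
\end{Proposition}

\begin{proof}
Fix $i$ and $j$, and write $h=h(S)$. We claim that $\{x\in B_i:Sx\in B_j\}$ contains a proper progression $\cP$ of rank $1$ or $2$ with $|\cP|>p^{9/20}$.

If $h\le p^{7/25}$, we use Lemma~\ref{chord}. Here $d\ge\frac{\theta}{2(1+\theta)}h$, so that
$$p\delta\gg_\theta\frac p{nh}\ge p^{47/100},$$
and the claim holds with rank $1$.

If $h>p^{7/25}$, take a reduced basis $v_1,v_2$ of $\Lambda_S$. It satisfies $h\ll|v_1|\le|v_2|$ and $|v_1||v_2|\ll p$, whence $|v_2|\ll p^{18/25}=o(p/n)$. There is a point $v_0\in\Lambda_S$ within distance $|v_1|+|v_2|$ of the center of the planar square $pQ_{ij}$, whose side is $p/n$. The points
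$$v_0+m_1v_1+m_2v_2,\qquad 0\le m_l<\frac p{8n|v_l|},$$
all lie in this square, and there are $\gg p/n^2\ge p^{1/2}$ of them. Distinct points of $\Lambda_S$ in $(0,p)^2$ have distinct first coordinates. The first coordinates of our points therefore form a proper progression of rank $2$, and the claim is proved.

By Theorem~\ref{chang}, the number of $x\in\cP$ with $g(x)=Sx$ is at least
$$\frac{|\cP|}L\bigl(1-(L-1)p^{-\tau}\bigr)>0 .$$
Thus $g(B_i)$ meets $B_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upperthm}(b)]
By Lemma~\ref{large}(i), some slope has height at least $p^{1/4}\ge(1+\epsilon)^{1/4}n$. Apply Proposition~\ref{oneslope}.
\end{proof}

\section{Permutations of index 1 and 2}\label{small}

In these two cases the slopes are $A$, or $\pm A$, and their height can be arbitrarily small. The coefficients excluded in \cite[Conjecture~2.2]{CMPR} are exactly those with $h(A)\le n$. For $L=1,2$, let $c_L(n)$ be the least integer such that, for all primes $p>c_L(n)$, every permutation $Ax^k$ of index $L$ with $h(A)>n$ mixes modulo $n$. The bound proposed in that conjecture is $c_L(n)\le3n^3$.

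\begin{Theorem}\label{linear}
If $p>n(n+2)^2/4$, then $f(x)=Ax$ mixes modulo $n$ if and only if $h(A)>n$. In particular $c_1(n)\le 3n^3$ for all $n\ge2$. Moreover, $c_1(n)\sim n^3/4$ as $n\to\infty$.
\end{Theorem}

\begin{proof}
If $h(A)\le n$, then $f$ does not mix, by Lemma~\ref{few}. Suppose that $h=h(A)>n$. With the notation of Lemma~\ref{chord}, we have to check that $p\delta>1$, that is,
$$n\max(|r|,|s|)<p\qquad\text{and}\qquad\frac{n|rs|}d<p .$$
The first inequality follows from $h\le\sqrt{2p}$ and $p>n(n+2)^2/4\ge2n^2$. For the second, we use $|rs|\le h^2/4$. If $d>n/2$, then $n|rs|/d<h^2/2\le p$. If $1\le d\le n/2$, then
$$\frac{n|rs|}d\le\frac{n(n+2d)^2}{4d}\le\frac{n(n+2)^2}4<p,$$
because $h\le n+2d$ and $(n+2d)^2/d$ is decreasing on this range.

It remains to bound $c_1(n)$ from below for large $n$. Choose coprime positive integers $r,s$ with $r+s=n+1$ and $|r-s|\le4$: one can take $|r-s|=1$, $2$ or $4$ according as $n+1$ is odd, divisible by $4$, or congruent to $2$ modulo $4$. Let $p$ be the largest prime not exceeding $(n-1)rs$. By the prime number theorem, $p\sim n^3/4$. Put $A=r/s\in\F_p^*$. A vector $(s',r')\in\Lambda_A$ with $|r'|+|s'|\le n$ satisfies $|rs'-r's|\le n^2<p$, so it is a multiple of $(s,r)$ and must be zero. Thus $h(A)=n+1$. By \eqref{segments}, the geodesic $\gamma_A$ meets each square in a single segment.

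Let $e$ be an integer with $e\equiv0\bmod r$ and $e\equiv-1\bmod s$. The arc of $\gamma_A$ given by
$$\frac e{nrs}<z<\frac{e+1}{nrs}$$
has both ends on the grid and does not meet the grid elsewhere. It is therefore the whole intersection of $\gamma_A$ with some square. Replacing $e$ by $e+rs$ adds $p/n$ to $pe/(nrs)$, so we can arrange that the fractional part of $pe/(nrs)$ is less than $1/n$. Since $p/(nrs)\le1-1/n$, the number $pz$ is then never an integer on the arc. The corresponding square does not meet $\Gamma$, and $c_1(n)\ge p$.
\end{proof}

\begin{Proposition}\label{quadratic}
One has $c_2(n)\ll n^4(\log n)^{4/3}$.
\end{Proposition}

\begin{proof}
Suppose that $p\ge Kn^4(\log n)^{4/3}$ for a large absolute constant $K$, and that $h(A)>n$. If $h(A)\ge2n$, Proposition~\ref{oneslope} applies with $\theta=1$. Otherwise $|rs|<n^2$, and Lemma~\ref{chord} shows that each set $\{x\in B_i:Ax\in B_j\}$ contains an arithmetic progression with at least $p/n^3-1$ terms. Burgess \cite{Bu} proved that a run of consecutive quadratic residues, or of consecutive non-residues, has length $O(p^{1/4}\log p)$. After division by the common difference, the same bound applies to arithmetic progressions. If $K$ is large enough, our progression is longer than this, so it contains both a residue and a non-residue. One of the two satisfies $g(x)=Ax$.
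\end{proof}

Whether $c_2(n)\ll n^3$ remains open. The other problem left open concerns large indices. Corollary~\ref{lower} and Theorem~\ref{upperthm} locate the threshold for $3\le L\le p^\tau$ between a constant multiple of $n^4/(\log n)^{16}$ and $(1+o(1))n^4$. The fourth power is also sufficient for a fixed exponent $k\ne1$, positive or negative, since $Ax^k$ mixes for $p\ge16.2\,|k-1|^2n^4$ by \cite{ACM}. For an arbitrary exponent we have not improved on \eqref{known}, but these results suggest the following replacement for \eqref{cubic}.

\begin{Question}
Is it true that $C(n)=n^{4+o(1)}$?
\end{Question}

\end{document}
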